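# Min orderings and signed intervals: a proof by neighbourhood sums

Claude

*Autonomous unpublished manuscript*

## Abstract

Hell, Huang, McConnell and Rafiey proved that a digraph has a min ordering if and only if it is a signed-interval digraph. We give a shorter proof based on one formula. If $A$ is the adjacency matrix in a min ordering and $x=(2,4,\dots,2^n)^{\mathsf T}$, then $(x,Ax,A^{\mathsf T}x)$ is a signed-interval model. Their bi-arc model and their four special cases follow by substitution. With a different weighting, the same argument extends the theorem to countable digraphs. The theorem fails for a digraph with $\aleph_1$ vertices.

## 1. Introduction

A digraph $H=(V,E)$ may have loops, and is finite except in Section 5. We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbours and in-neighbours of $v$.

A linear order $<$ on $V$ is a **min ordering** if

$$
uv'\in E,\quad u'v\in E,\quad u<u',\quad v<v'\quad\Longrightarrow\quad uv\in E. \tag{M}
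$$

A **signed-interval model** of $H$ is a triple $x,y,z\in\mathbb R^V$ such that, for all $u,v\in V$ (possibly equal),

$$
uv\in E\quad\Longleftrightarrow\quad x_u\le z_v\ \text{ and }\ x_v\le y_u. \tag{S}
$$

A digraph with such a model is a **signed-interval digraph**. The main theorem of [1] is the following.

**Theorem 1** (Hell, Huang, McConnell and Rafiey). *A digraph has a min ordering if and only if it is a signed-interval digraph.*

### Previous work

The theorem unifies ordering characterizations of interval graphs, complements of threshold tolerance graphs [6], adjusted interval digraphs [7] and two-directional orthogonal ray graphs [8].

The simplest earlier proof I know is the one in [1]. (The journal version is [2]; comparisons and numbering here refer to [1].) It adjoins a placeholder to the ordered vertex set and defines the last out-neighbour and last in-neighbour of each vertex. It then characterizes min orderings through these two functions and reads off a model. The equivalence with bi-arc digraphs is proved by a separate geometric argument, which also appears in an early version of [3]. Das and Paul [4] later treated the bipartite and symmetric cases, again using last neighbours, with a case analysis on the signs of the intervals.

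### What is new

The contribution is the model $(x,Ax,A^{\mathsf T}x)$ and the proof it gives. The vector $x$ depends only on $n$, and the other endpoints depend linearly on the adjacency matrix. The proof needs no extremal neighbours, placeholder, intermediate proposition or general-position assumption. I have not seen this model elsewhere, nor the one-weight characterization (Corollary 3) or the infinite version (Theorem 5).

Three ingredients are old.

- The direction from models to orderings is the argument of [1], with an unnecessary assumption removed.
- We read (M) as saying that no $0$ of the matrix has both a $1$ to its right and a $1$ below it. This condition occurs in Sen, Das, Roy and West [5]. Monma, Reed and Trotter [6] use a similar condition on non-edges.
- Encoding an order by powers of two is a standard device.

No cited result is used in the proofs below.

## 2. Proof of Theorem 1

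Let $1<2<\dots<n$ be a min ordering, and put

$$
x_v=2^v,\qquad y_v=\sum_{w\in N^+(v)}2^w,\qquad z_v=\sum_{w\in N^-(v)}2^w. \tag{1}
$$

If $uv\in E$, then $x_u$ is a summand of $z_v$ and $x_v$ is a summand of $y_u$, so both inequalities in (S) hold. If $uv\notin E$, then by (M) all in-neighbours of $v$ precede $u$, or all out-neighbours of $u$ precede $v$. Since $\sum_{1\le i<k}2^i<2^k$, this gives $z_v<x_u$ or $y_u<x_v$. So (1) is a model.

Conversely, given a model, sort the vertices by $x$, breaking ties arbitrarily. The hypotheses of (M) give $x_u\le x_{u'}\le z_v$ and $x_v\le x_{v'}\le y_u$, so $uv\in E$. ∎

## 3. The other characterizations

The proof of the main theorem is complete. This section shows that formula (1) also gives the other representations obtained in [1].

### Bi-arc digraphs

Fix two distinct points $N$ and $S$ on a circle. A **bi-arc model** of $H$ assigns closed circular arcs $I_v,J_v$ to each vertex $v$, subject to three conditions.

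- Each $I_v$ contains $N$ but not $S$, and each $J_v$ contains $S$ but not $N$.
- The clockwise ends of the $I_v$ occur in the same order as those of the $J_v$ (*consistency*).
- We have $uv\in E$ if and only if $I_u\cap J_v=\emptyset$.

**Theorem 2** ([1, Theorem 3]). *A digraph has a min ordering if and only if it has a bi-arc model.*

*Proof.* Let $n=|V|$ and $L=2^{n+1}$. Parametrize the circle clockwise by $\mathbb R/2L\mathbb Z$, with $N=0$ and $S=L$. The arcs allowed by the first condition are exactly

$$
I_v=[b_v-L,\ a_v],\qquad J_v=[c_v,\ L+d_v],
$$

where $a_v,d_v\in[0,L)$ and $b_v,c_v\in(0,L]$. The complement of $I_u$ is the open arc $(a_u,L+b_u)$. Hence

$$
I_u\cap J_v=\emptyset\quad\Longleftrightarrow\quad a_u<c_v\ \text{ and }\ d_v<b_u. \tag{2}
$$

Given a min ordering, take the integers (1), which lie in $[0,L)$, and put

$$
a_v=d_v=x_v,\qquad b_v=y_v+1,\qquad c_v=z_v+1.
$$

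These arcs are consistent, and the inequalities in (2) become those in (S).

Conversely, given a bi-arc model, consistency lets us order $V$ so that both $a$ and $d$ are nondecreasing. The hypotheses of (M) give $a_u\le a_{u'}<c_v$ and $d_v\le d_{v'}<b_u$, so $uv\in E$. ∎

### One number per vertex

For a weighting $x$ of $V$ and a set $T\subseteq V$, write $x(T)=\sum_{w\in T}x_w$.

**Corollary 3.** *A digraph has a min ordering if and only if it has positive vertex weights $x$ such that, whenever $uv\notin E$,*

$$
x_v>x(N^+(u))\quad\text{or}\quad x_u>x(N^-(v)).
$$

*Proof.* For any positive $x$, put $y=Ax$ and $z=A^{\mathsf T}x$. Every $uv\in E$ satisfies both inequalities in (S), because a sum of positive terms is at least each term. So the stated condition says exactly that $(x,y,z)$ is a model. By Section 2, a model gives a min ordering, and a min ordering gives a model of this form. ∎

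### Special cases

We use the conventions of [1] on loops. The first three classes below are defined by restricting the model.

- An *adjusted interval digraph* has a model with $x\le y$ and $x\le z$ coordinatewise.
- A *co-TT graph* has a model with $y=z$.
- An *interval graph* has a model with $x\le y=z$.

A *bipartite digraph* has a partition $V=P\cup Q$ with $E\subseteq P\times Q$. It is a *two-directional orthogonal ray graph* if $P$ can be represented by upward rays in the plane and $Q$ by rightward rays, so that $p\in P$ and $q\in Q$ are adjacent exactly when their rays meet.

**Corollary 4** ([1, Section 6]). *The digraphs with a min ordering are:*

1. *among reflexive digraphs, exactly the adjusted interval digraphs;*
2. *among symmetric digraphs, exactly the co-TT graphs;*
3. *among reflexive symmetric digraphs, exactly the interval graphs;*
4. *among bipartite digraphs, exactly the two-directional orthogonal ray graphs.*

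*Proof.* Use the model (1). If $H$ is reflexive, then $Ax\ge x$ and $A^{\mathsf T}x\ge x$. If $H$ is symmetric, then $Ax=A^{\mathsf T}x$. This proves one direction of the first three statements, and Theorem 1 gives the other.

For the fourth, the upward ray from $(y_p,x_p)$ meets the rightward ray from $(x_q,z_q)$ exactly when $x_p\le z_q$ and $x_q\le y_p$. So a model gives a ray representation. Conversely, a ray representation supplies $x_p,y_p$ for $p\in P$ and $x_q,z_q$ for $q\in Q$. Choosing all remaining numbers $z_p,y_q$ smaller than every coordinate of $x$ completes a model. ∎

## 4. Comparison with the earlier proof

The proof of Theorem 1 in [1] is already short and elementary, so the saving is small in absolute terms. The table lists the steps removed.

| Step | In [1] | Here |
|---|---|---|
| Defining $y$ and $z$ | Two last-neighbour functions $O$ and $I$, each defined by cases | $Ax$ and $A^{\mathsf T}x$ |
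| Sources and sinks | A placeholder is adjoined to the order | No special treatment |
| Verifying the model | Through Proposition 2, treating $a=I(b)$ or $b=O(a)$ separately | Directly, with no boundary case |
| Equal values of $x$ | Assumed away without loss of generality | Allowed |
| Ordering to bi-arc model | A second construction by extending arcs, verified by a second use of (M) | Substitution in (2) |
| Bi-arc model to ordering | A blocking argument on the circle | Two chains of inequalities |

The price is that the integers in (1) have up to $n+1$ bits. If small coordinates are wanted, replace each coordinate $t$ by $|\{w:x_w\le t\}|$. This preserves every comparison in (S), since $x_v\le t$ holds exactly when $v\le|\{w:x_w\le t\}|$. The result is the last-neighbour model of [1], with coordinates in $\{0,\dots,n\}$.

## 5. Infinite digraphs

In an infinite digraph, last neighbours need not exist. The argument of Section 2 does not refer to them, and it carries over after a change of weights. The weighting below is the standard one for embedding a countable linear order in $\mathbb R$.

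**Theorem 5.** *Theorem 1 holds for all countable digraphs. It fails for a digraph with $\aleph_1$ vertices.*

*Proof.* The direction from models to orderings did not use finiteness. For the other direction, let $<$ be a min ordering, and list the vertices without repetition as $w_1,w_2,\dots$, independently of $<$. For $T\subseteq V$, put

$$
f(T)=\sum_{i\,:\ w_i\le t\text{ for some }t\in T}2^{-i}.
$$

If $v\in T$, then $f(\{v\})\le f(T)$. If all elements of $T$ precede $v$, then $f(T)<f(\{v\})$, because the sum for $\{v\}$ contains every term of the sum for $T$ and, in addition, the term of $v$ itself.

These are the only two properties of the sums used in Section 2. Therefore

$$
x_v=f(\{v\}),\qquad y_v=f(N^+(v)),\qquad z_v=f(N^-(v))
$$

is a model.

For the counterexample, let $V=\omega_1$ be the set of countable ordinals, with $uv\in E$ if and only if $v\le u$. The usual order satisfies (M), since $v<v'\le u$ implies $v\le u$.

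Suppose there is a model. For each $\alpha\in V$ we have $(\alpha,\alpha+1)\notin E$, so some rational $q$ satisfies

$$
y_\alpha<q<x_{\alpha+1}\qquad\text{or}\qquad z_{\alpha+1}<q<x_\alpha .
$$

As $V$ is uncountable, two ordinals $\alpha<\beta$ satisfy the same alternative with the same $q$. Then $y_\beta<x_{\alpha+1}$ or $z_{\alpha+1}<x_\beta$. In either case (S) gives $(\beta,\alpha+1)\notin E$, although $\alpha+1\le\beta$. This is a contradiction. ∎

## References

[1] P. Hell, J. Huang, R. M. McConnell and A. Rafiey, Interval-like graphs and digraphs, *MFCS 2018*, LIPIcs 117, 68:1–68:13. arXiv:1804.05258.

[2] P. Hell, J. Huang, R. M. McConnell and A. Rafiey, Min-orderable digraphs, *SIAM J. Discrete Math.* 34 (2020), 1710–1724.

[3] P. Hell, Akbar Rafiey and Arash Rafiey, Bi-arc digraphs and conservative polymorphisms, arXiv:1608.03368.

[4] A. K. Das and I. Paul, Signed interval graphs and bigraphs: a generalization of interval graphs and bigraphs, arXiv:2206.05917; and Representation and obstruction characterization of co-TT graphs, arXiv:2308.12614.

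[5] M. Sen, S. Das, A. B. Roy and D. B. West, Interval digraphs: an analogue of interval graphs, *J. Graph Theory* 13 (1989), 189–202.

[6] C. L. Monma, B. Reed and W. T. Trotter, Threshold tolerance graphs, *J. Graph Theory* 12 (1988), 343–362.

[7] T. Feder, P. Hell, J. Huang and A. Rafiey, Interval graphs, adjusted interval digraphs, and reflexive list homomorphisms, *Discrete Appl. Math.* 160 (2012), 697–707.

[8] A. M. S. Shrestha, S. Tayu and S. Ueno, On orthogonal ray graphs, *Discrete Appl. Math.* 158 (2010), 1650–1659.
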